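# The exact range of the affineness criterion for quotients of supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For algebraic supergroups $H\subset G$, the quotient $G/H$ is affine if and only if the quotient $\overline G/\overline H$ of the underlying even groups is affine. We determine the groups $\overline H$ for which this criterion holds with no finiteness assumption on $G$ or $H$. In positive characteristic it always holds, even in the higher Verlinde categories. In characteristic zero it holds exactly when the unipotent radical of $\overline H$ is finite-dimensional. We also prove the criterion for every free action of an algebraic supergroup on a superscheme.

## 1. Known results and new results

Superalgebras are supercommutative, over a field $k$ of characteristic $\ne2$. An affine (super)group is *algebraic* if it is of finite type. We write $\overline A$ for the largest ordinary quotient algebra of $A$, so $\overline A=A/AA_1$, and $\overline X$ for the corresponding closed subscheme of $X$. Quotients are fpqc (dur) sheaves. We write $\mathfrak h_1$ for the odd part of $\operatorname{Lie}H$.

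For a closed subgroup $H$ of an affine supergroup $G$, consider the criterion
$$G/H\ \text{is affine}\iff \overline G/\overline H\ \text{is affine}.\tag{$*$}$$

### Known results

- Masuoka [M10, Theorem 1.1 and §6.2] proved that $G/H$ is affine if $\overline H$ is linearly reductive or pro-finite.
- An addendum [M10, Theorems 6.1 and 6.2] asserts $(*)$ for all affine supergroups. Its proof uses the nilpotence of an ideal which is nilpotent only when $\dim\mathfrak g_1/\mathfrak h_1<\infty$.
- Masuoka and Zubkov [MZ, Corollary 8.15] proved $(*)$ for algebraic $G$.
- Coulembier and Sherman [CS1] proved $(*)$ for algebraic groups in any geometrically reductive, maximally nilpotent symmetric tensor category over an algebraically closed field of characteristic $p>0$. By [Co2] and [CFNO], this class contains all the categories $\mathrm{Ver}_{p^r}$, $1\le r\le\infty$. Affine quotients of non-algebraic groups in these categories arise in the study of simple algebras [CS2].
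- For free actions, Zubkov [Z11] treated finite supergroups acting on affine superschemes, and [P], [MO] treat the groups $\mathbb A^{0|n}$. Masuoka, Oe and Takahashi [MOT, §1.3] proved that $X/H$ is a superscheme if $\overline X/\overline H$ is a scheme, assuming that $H$ is algebraic and smooth and that $X$ is locally Noetherian and smooth.

### New results

In characteristic zero, the *unipotent radical* $U$ of an affine group scheme $K$ is the inverse limit of the unipotent radicals of its algebraic quotients. The group $K/U$ is linearly reductive, and $U$ is finite-dimensional if and only if it is algebraic.

**Theorem A.** *For an affine group scheme $K$ over $k$, the following are equivalent.*

1. *Criterion $(*)$ holds for all pairs $H\subset G$ of affine supergroups with $\overline H\cong K$.*
2. *Either $\operatorname{char}k>0$, or $\operatorname{char}k=0$ and the unipotent radical of $K$ is finite-dimensional.*

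Linearly reductive groups and pro-finite groups satisfy (2), and for them $\overline G/\overline H$ is always affine. So Theorem A contains the main theorem of [M10] and gives the weakest possible hypothesis on $\overline H$ for $(*)$. It also shows that the unrestricted assertion in the addendum to [M10] is **false in characteristic zero**. Example 5.2 is an explicit counterexample with $H$ abelian.

**Theorem B.** *Let $\mathcal C$ be a geometrically reductive, maximally nilpotent symmetric tensor category over an algebraically closed field of characteristic $p\ge2$, for example $\mathrm{Ver}_{p^\infty}$. Then $(*)$ holds for all affine group schemes $H\subset G$ in $\mathcal C$.*

This removes the finite-type hypothesis from the criterion of [CS1].

**Theorem C.**

(a) *Let an algebraic supergroup $H$ act freely on an arbitrary superscheme $X$. Then $X/H$ is an affine superscheme (respectively, a superscheme) if and only if $\overline X/\overline H$ is an affine scheme (respectively, a scheme).*

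(b) *Criterion $(*)$ holds for all affine supergroups $H\subset G$ with $\dim\mathfrak h_1<\infty$.*

Part (a) removes both smoothness hypotheses and the Noetherian hypothesis from the existence theorem of [MOT]. It can fail for pro-finite $H$ (Remark 5.3).

## 2. Tools

An $H$-module means an $\mathcal O(H)$-supercomodule. We use the following known facts.

**(F1)** [MZ, Theorem 7.1]; see also [Z09]. For an affine supergroup $H=\operatorname{Spec}D$ acting on $X=\operatorname{Spec}A$, the following are equivalent:

- the action is free and $X/H$ is affine;
- the canonical map $A\otimes A\to A\otimes D$ is surjective, and $A$ is an injective $H$-module;
- $A$ is faithfully flat over $B=A^H$, and $A\otimes_BA\to A\otimes D$ is bijective.

The last condition says that $X$ is an *$H$-torsor over an affine scheme*. In $\mathcal C$ we use it as the meaning of "$X/H$ is affine". Faithfully flat descent is valid there as well [D, §7].

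For supergroups $H\subset G$ the surjectivity is automatic, so $G/H$ is affine if and only if $\mathcal O(G)$ is $H$-injective. Inversion lets us use either left or right translations. Quotients by normal subgroups are affine, so restriction to a normal subgroup preserves injectives.

**(F2)** [M05, Proposition 4.3 and Theorem 4.5]. For $H=\operatorname{Spec}D$ there is a counit-preserving isomorphism $D\cong\overline D\otimes\bigwedge W$ of left $\overline D$-comodule superalgebras, where $W^*=\mathfrak h_1$. There is a similar isomorphism on the right. An inclusion $D'\subset D$ of Hopf superalgebras induces an inclusion $\overline{D'}\subset\overline D$.

**(F3)** Injectivity can be tested on finite-dimensional modules. It is preserved by directed unions and by tensoring with any module. Hence, if an $H$-algebra $A$ is injective, every equivariant $A$-module $M$ is $H$-injective, being a retract of $M\otimes A$. This observation goes back to Doi and is used in [M10].

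**(F4)** Let $H\subset G$ be algebraic supergroups, or algebraic groups in $\mathcal C$. Then $(*)$ holds, $X=G/H$ is a scheme of finite type, $G\to X$ is affine and faithfully flat, and $G\times_XG=G\times H$.

Let $X_{(0)}$ be the ordinary scheme with the same space as $X$ and with structure sheaf $\operatorname{Hom}(\mathbf 1,\mathcal O_X)$. In the super case this is the even part of $\mathcal O_X$. Then $X_{(0)}$ is of finite type and functorial in $X$, the map $X\to X_{(0)}$ is affine, and $\overline G/\overline H\to X_{(0)}$ is a finite universal homeomorphism.

For supergroups see [MZ, §§8–9] and [MT, Theorem 4.12]. For $\mathcal C$ see [CS1, §§2 and 7] and [Co1, Proposition 7.1.2].

## 3. Inverse limits and positive characteristic

This section applies both to supergroups and to groups in $\mathcal C$.

Every pair $H\subset G$ is a directed inverse limit of algebraic pairs $H_\alpha\subset G_\alpha$: take the finitely generated Hopf subalgebras of $\mathcal O(G)$ and their images in $\mathcal O(H)$. The functor $A\mapsto\overline A$ is a left adjoint, so $\overline G=\varprojlim\overline G_\alpha$ and $\overline H=\varprojlim\overline H_\alpha$.

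Affineness of a quotient need not pass to the terms of such a system. The correct substitute is the following condition.

**Lemma 3.1.** *Let $H\subset G$ be the limit of any directed inverse system of algebraic pairs, and put $X_\alpha=G_\alpha/H_\alpha$. Consider the condition*

(E) *for every $\alpha$ there is $\beta\ge\alpha$ such that $X_\beta\to X_\alpha$ factors through an affine scheme.*

*If (E) holds, then $G/H$ is affine. For ordinary group schemes the converse holds.*

*Proof.* Let $a_\alpha:X_\alpha\to S_\alpha=\operatorname{Spec}\mathcal O(X_\alpha)$ be the universal map to an affine scheme. Put $S=\varprojlim S_\alpha=\operatorname{Spec}B$.

Assume (E). It gives a map $s:S_\beta\to X_\alpha$ such that $sa_\beta$ is the transition map $X_\beta\to X_\alpha$. By universality, $a_\alpha s$ is the transition map $S_\beta\to S_\alpha$. The two systems are therefore pro-isomorphic, and $S=\varprojlim X_\alpha$ as functors. Consequently
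$$G\times_SG=\varprojlim\,(G_\alpha\times_{X_\alpha}G_\alpha)=G\times H,\qquad G=\varprojlim\,(S\times_{X_\alpha}G_\alpha).$$

By (F4), $S\times_{X_\alpha}G_\alpha=\operatorname{Spec}C_\alpha$ with $C_\alpha$ faithfully flat over $B$. Thus $\mathcal O(G)=\varinjlim C_\alpha$ is flat over $B$. For every $B$-module $M$, the maps $M\to M\otimes_BC_\alpha$ are monomorphisms, and so is their colimit. Hence $\mathcal O(G)$ is faithfully flat, and $G$ is an $H$-torsor over $S$.

Conversely, suppose that the groups are ordinary and $G/H$ is affine. Filtered colimits commute with equalizers, so
$$\mathcal O(G)^H=\varinjlim\mathcal O(G_\alpha)^{H_\alpha}=B.$$
Thus $G/H=S$. Since $X_\alpha$ is of finite type, the map $G/H\to X_\alpha$ factors through some $s:S_\beta\to X_\alpha$ [EGA, §8].

The map $sa_\beta$ and the transition map $X_\beta\to X_\alpha$ agree after pullback to $G$. They therefore agree on some $G_\gamma$, and hence on $X_\gamma$. So $X_\gamma\to X_\alpha$ factors through $S_\beta$. ∎

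The next lemma gives the implication $\Rightarrow$ of $(*)$ in all cases. For supergroups that implication is in [M10].

**Lemma 3.2.** *If $X$ is an $H$-torsor over an affine scheme $Y$, then $\overline X$ is an $\overline H$-torsor over an ordinary affine scheme.*

*Proof.* Write $H=\varprojlim H_\alpha$ with $H_\alpha$ algebraic. Each $H_\alpha/\overline H_\alpha$ is affine by (F4), so $H/\overline H$ is affine by Lemma 3.1.

The pullback of $X/\overline H\to Y$ along $X\to Y$ is $X\times(H/\overline H)\to X$. By descent, $X/\overline H$ is affine. The $\overline H$-stable closed subscheme $\overline X\subset X$ descends to a closed subscheme $\operatorname{Spec}C\subset X/\overline H$, over which it is a torsor. The algebra $C$ is ordinary because it embeds in $\mathcal O(\overline X)$. ∎

**Proof of Theorem B, and of Theorem A in characteristic $p>0$.** Assume that $\overline G/\overline H$ is affine. Put
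$$Y_\alpha=(X_\alpha)_{(0)},\qquad Z_\alpha=\overline G_\alpha/\overline H_\alpha .$$
Fix $\alpha$. By Lemma 3.1, some $Z_\beta\to Z_\alpha$ factors through an ordinary affine scheme $Q$. We show that $X_\beta\to X_\alpha$ also factors through an affine scheme.

The map $Z_\beta\to Y_\beta$ is a finite universal homeomorphism. Hence a power $\mathrm{Fr}^s$ of the absolute Frobenius of $Y_\beta$ factors as $Y_\beta\to Z_\beta\to Y_\beta$. This is standard (cf. [K, §6]), and we recall the reason. On a finite affine cover the map is given by homomorphisms $\varphi:B\to C$. There are $m,n$ such that $c^{p^n}\in\varphi(B)$ for all $c\in C$, and $b^{p^m}=0$ for all $b\in\ker\varphi$. Send $c$ to $b^{p^m}$, where $\varphi(b)=c^{p^n}$. These maps are well-defined ring homomorphisms, and they glue to the factorization with $s=m+n$.

Absolute Frobenius commutes with all morphisms. So the composite $Y_\beta\to Y_\alpha\xrightarrow{\mathrm{Fr}^s}Y_\alpha$ equals
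$$Y_\beta\to Z_\beta\to Q\to Z_\alpha\to Y_\alpha .$$
Therefore $Y_\beta\to Y_\alpha$ factors through the first projection of
$$Q'=Y_\alpha\times_{\mathrm{Fr}^s,\,Y_\alpha}Q .$$
The scheme $Q'$ is affine, because $\mathrm{Fr}^s$ is an affine morphism. Give $Q'$ the $k$-structure coming from the first projection. The factorization is then defined over $k$.

It follows that $X_\beta\to X_\alpha$ factors through $X_\alpha\times_{Y_\alpha}Q'$, which is affine by (F4). Thus (E) holds, and $G/H$ is affine. ∎

Frobenius maps are also the main tool of [CS1]. Here the exponent $s$ is allowed to depend on $\beta$, so no uniform bound on nilpotence is needed.

## 4. Characteristic zero: the positive half of Theorem A

The following lemma holds in every characteristic.

**Lemma 4.1.** *Let $N$ be an ordinary algebraic group, and let $A=\varinjlim A_\alpha$ be a directed colimit of ordinary commutative $N$-algebras. If $\operatorname{Spec}A$ is an $N$-torsor over an affine scheme, then $A_\alpha$ is $N$-injective for all large $\alpha$.*

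*Proof.* The torsor is finitely presented over its base. By [EGA, §§8 and 11.2], it is pulled back from an $N$-torsor $\operatorname{Spec}C$ over an affine $k$-scheme of finite type.

The algebra $C$ is finitely presented over $k$. Hence the equivariant map $C\to A$ lifts to $A_\alpha$ for large $\alpha$, and the lift becomes equivariant after increasing $\alpha$. Now $C$ is injective by (F1), so $A_\alpha$ is injective by (F3). ∎

**Proof of (2)$\Rightarrow$(1) in characteristic zero.** Let $K=\overline H$ have algebraic unipotent radical $U$, and suppose that $\overline G/K$ is affine. Then $\mathcal O(\overline G)$ is injective over $K$, hence over $U$. So $\overline G$ is a $U$-torsor over an affine scheme.

Use the system $H_\alpha\subset G_\alpha$ from the start of §3. By Lemma 4.1, $M=\mathcal O(\overline G_\alpha)$ is $U$-injective for large $\alpha$. For finite-dimensional $V$ we have
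$$\operatorname{Hom}_K(V,M)=\operatorname{Hom}_U(V,M)^{K/U}.$$
This is exact in $V$, because $K/U$ is linearly reductive. So $M$ is $K$-injective.

By (F2), $\overline H_\alpha$ is a quotient of $K$, so $M$ is also $\overline H_\alpha$-injective. Thus $\overline G_\alpha/\overline H_\alpha$ is affine, and $G_\alpha/H_\alpha$ is affine by (F4). Lemma 3.1 shows that $G/H$ is affine. ∎

## 5. Characteristic zero: counterexamples

Let $\operatorname{char}k=0$, and let $K$ be an affine group scheme with unipotent radical $U$.

### 5.1. The construction

An *affine $K$-space* is a finite-dimensional vector space $F$ with a homomorphism
$$K\to\operatorname{Aff}(F)=\mathrm{GL}(F)\ltimes F,\qquad u\mapsto(f(u),z(u)).$$
We say that $\xi\in\operatorname{Lie}K$ *acts as zero* on $F$ if its image in $\mathfrak{gl}(F)\ltimes F$ is zero. It *acts as translation by $v$* if that image is $(0,v)$.

For finite-dimensional vector spaces $F$ and $E$, let $P(F,E)$ be the algebraic supergroup whose $R$-points are the block matrices
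$$[f,e,z;a,b]=\begin{pmatrix}f&b&z\\0&e&a\\0&0&1\end{pmatrix}.$$
The even entries are $f\in\mathrm{GL}(F)(R_0)$, $e\in\mathrm{GL}(E)(R_0)$ and $z\in F\otimes R_0$. The odd entries are $a\in E\otimes R_1$ and $b\in\operatorname{Hom}(E,F)\otimes R_1$. Matrix multiplication gives
$$[f,e,z;a,b]\,[f',e',z';a',b']=[ff',\ ee',\ fz'+ba'+z;\ ea'+a,\ fb'+be'].\tag{5.1}$$
The underlying even group is $\operatorname{Aff}(F)\times\mathrm{GL}(E)$.

Suppose we are given affine $K$-spaces $F_i$ and finite-dimensional $K$-modules $E_i'\subset E_i$, indexed by a totally ordered set. Write $e_i(u)$ for the action on $E_i$. Assume that $U$ acts faithfully on $\prod F_i$. Put
$$G=K/U\times\prod_iP(F_i,E_i).$$
The natural map $K\to\overline G$ has trivial kernel, so it is a closed embedding. Let $H(R)$ consist of the elements
$$\Big(u\bmod U,\ \big([f_i(u),e_i(u),z_i(u);a_i,b_i]\big)_i\Big)$$
with $u\in K(R_0)$, $a_i\in E_i'\otimes R_1$ and $b_i|_{E'_i}=0$.

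For such elements the term $ba'$ in (5.1) vanishes. So $H$ is a closed subgroup of $G$ with $\overline H=K$, and projection to $u$ is a homomorphism $\pi:H\to K$.

**Proposition 5.1.** *Suppose there are an affine $K$-space $F_*$ and elements $\xi_*,\xi_i\in\operatorname{Lie}U$ such that:*

1. *$\xi_*$ acts on $F_*$ as translation by some $v_*\ne0$;*
2. *$\xi_i$ acts as zero on $F_*$, on $F_j$ for $j\le i$, and on $E_j$ for $j<i$;*
3. *$0\ne\xi_iE_i\subset E_i'$ and $\xi_iE_i'=0$.*

*Then $G/H$ is not affine.*

*Proof.* Suppose it is affine. Then $\mathcal O(G)$ is injective under left translation by $H$.

The block-diagonal subgroup $L=\prod_i(\mathrm{GL}(F_i)\times\mathrm{GL}(E_i))$ is linearly reductive. So the space $\mathcal O(G)^L$ of right invariants is an $H$-direct summand of $\mathcal O(G)$, and is injective.

Let $V$ be the space of affine-linear functions on $F_*$, an $H$-module through $\pi$. The inclusion of the constants in $\mathcal O(G)^L$ extends to an even $H$-map $V\to\mathcal O(G)^L$. This gives a morphism $\Phi:G\to F_*$ with
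$$\Phi(hgl)=\pi(h)\cdot\Phi(g)\qquad(h\in H,\ g\in G,\ l\in L).\tag{5.2}$$
Since $V$ is finite-dimensional, $\Phi$ depends only on $K/U$ and finitely many other factors. Label these factors $1<\dots<n$, and put $\xi_0=\xi_*$.

Let
$$R=\textstyle\bigwedge(\theta_1,\theta_1',\dots,\theta_n,\theta_n')[\tau]/(\tau^2),$$
with $\tau$ even. Put $\epsilon_j=\theta_j\theta_j'$, and $s_j=\tau\epsilon_{j+1}\cdots\epsilon_n$ for $0\le j\le n$. Then $s_0\ne0$. Since $\tau^2=0$, we have a point
$$u=1+\sum_{m=0}^ns_m\xi_m\in U(R_0).$$

Fix $1\le j\le n$, and write $f,e,z$ for $f_j(u),e_j(u),z_j(u)$. For $m<j$, the coefficient $s_m$ is a multiple of $s_j\epsilon_j$. So (2) gives
$$f\equiv1,\quad e\equiv1+s_j\xi_j\pmod{\epsilon_j},\qquad z=s_j\epsilon_jv$$
for some $v\in F_j\otimes R_0$. By (3), we can choose $y\in E_j$ and $\lambda\in E_j^*$ with $\lambda(\xi_jy)=1$. Put
$$a=\theta_j'\,y,\qquad b=-\theta_j\,v\lambda .$$
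Since $\epsilon_j$ annihilates $\theta_j$ and $\theta_j'$,
$$fb=b,\qquad be=b+s_jb\xi_j,\qquad ea=a+s_j\xi_ja,\qquad s_jb\xi_ja=-z.\tag{5.3}$$
Define
$$g_j=[1,1,0;a,b],\qquad h_j=[f,e,z;\,-s_j\xi_ja,\ s_jb\xi_j],\qquad l_j=[f,e,0;0,0].$$
By (5.1) and (5.3),
$$h_jg_j=[f,e,0;\,a,\ b+s_jb\xi_j]=g_jl_j .$$
By (3), the odd entries of $h_j$ satisfy the conditions defining $H$.

For the remaining indices put $g_i=l_i=1$ and $h_i=[f_i(u),e_i(u),z_i(u);0,0]$. Take all $K/U$-components to be $1$. We obtain $g\in G(R)$, $l\in L(R)$ and $h\in H(R)$ with $\pi(h)=u$.

The points $hg$ and $gl$ agree in every factor on which $\Phi$ depends. By (5.2), (1) and (2),
$$\Phi(g)=\Phi(gl)=\Phi(hg)=u\cdot\Phi(g)=\Phi(g)+s_0v_* .$$
This contradicts $s_0v_*\ne0$. ∎

**Example 5.2.** Let $K=U=\prod_{n\ge1}\mathbb G_a$, with coordinates $t_n$. Let $G=\prod_{n\ge1}P(k,k^2)$, and let $H$ consist of the sequences
$$\left(\begin{pmatrix}1&0&b_n&t_n\\0&1&t_{n+1}&a_n\\0&0&1&0\\0&0&0&1\end{pmatrix}\right)_{n\ge1},\qquad t_n\text{ even},\quad a_n,b_n\text{ odd}.$$
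The upper right entries give a left $K$-equivariant morphism $\overline G\to K$. So $\overline G$ is a trivial $K$-torsor over the fibre above $0$, and $\overline G/\overline H$ is affine.

On the other hand, Proposition 5.1 applies. Take $F_*=k$ with $K$ translating by $t_1$, and take $\xi_*=\partial/\partial t_1$ and $\xi_n=\partial/\partial t_{n+1}$. So $G/H$ is not affine.

**Remark 5.3.** In this example $H=K\times N$, where $N=\prod_n\mathbb A^{0|2}$ is pro-finite and $\overline N=1$. By (F1) and (F2), $X=G/K$ is affine. The group $N$ acts freely on $X$, and $\overline X/\overline N=\overline X$ is affine. But $X/N=G/H$ is not affine. So Theorem C(a) needs a finiteness hypothesis on the group.

### 5.2. Proof of (1)$\Rightarrow$(2) in Theorem A

Assume that $U$ is not algebraic. We construct data satisfying Proposition 5.1 for which $\overline G/K$ is affine. Let $\kappa=\dim_k\mathcal O(U)$. This is an infinite cardinal, and we regard it as an initial ordinal.

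**Step 1.** *A family of fewer than $\kappa$ finite-dimensional $K$-modules or affine $K$-spaces has a nontrivial common kernel in $U$.*

Otherwise $U$ embeds in a product of fewer than $\kappa$ algebraic groups. If $\kappa=\aleph_0$, this makes $U$ algebraic. If $\kappa>\aleph_0$, it gives $\dim\mathcal O(U)<\kappa$. Both are impossible.

**Step 2.** *Let $1\ne M\subset U$ be closed and normal in $K$. There are finite-dimensional $K$-modules $E'\subset E$ and an element $\xi\in\operatorname{Lie}M$ with $0\ne\xi E\subset E'$ and $\xi E'=0$.*

Take a finite-dimensional $K$-module $V$ on which $M$ acts nontrivially. Put $E'=V^M$, and define $E$ by $E/E'=(V/E')^M$. Both are $K$-stable, and $E\ne E'$ because $M$ is unipotent. So $M$ acts on $E$ through a nonzero homomorphism to the vector group $\operatorname{Hom}(E/E',E')$.

Let $t:M\to\mathbb G_a$ be a nonzero coordinate of this homomorphism. On every algebraic quotient of $M$ through which it factors, $t$ is surjective and smooth, since the characteristic is zero. Hence $t$ is not in the square of the augmentation ideal of $\mathcal O(M)$. Choose $\xi\in\operatorname{Lie}M$ with $\xi(t)\ne0$.

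**Step 3: the space $F_*$.** Apply Step 2 to $M=U$, obtaining $E_*'\subset E_*$ and $\xi_*$. Let $F_*$ be the affine space of linear sections of $E_*\to E_*/E'_*$, with any choice of origin. The group $K$ acts on it by conjugation. The element $\xi_*$ acts as translation by the nonzero map $E_*/E'_*\to E'_*$ that it induces.

**Step 4: the spaces $F_i$.** Let $I$ be the injective hull of the trivial $K$-module $k$. The $K$-module $I^U$ is semisimple, so $I^U=k$. Thus $I|_U$ is injective with socle $k$, and so $I|_U\cong\mathcal O(U)$. In particular $\dim I=\kappa$, and $U$ acts faithfully on $I$.

Choose finite-dimensional $K$-submodules $k\subset V_i\subset I$, for $i<\kappa$, such that every finite subset of $I$ lies in some $V_i$. Put
$$F_i=\{\lambda\in V_i^*:\lambda(1)=1\},$$
with any choice of origin. The affine-linear functions on $F_i$ form the module $V_i$. Hence $U$ acts faithfully on $\prod F_i$.

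**Step 5: the modules $E_i$.** Use transfinite recursion on $i<\kappa$. Let $M_i$ be the common kernel in $U$ of $F_*$, of the $F_j$ with $j\le i$, and of the $E_j$ with $j<i$. It is normal in $K$, and it is nontrivial by Step 1. Step 2 supplies $E_i'\subset E_i$ and $\xi_i\in\operatorname{Lie}M_i$.

All hypotheses of Proposition 5.1 now hold. So $G/H$ is not affine.

**Step 6: $\overline G/K$ is affine.** Let $A=\mathcal O(\overline G)$, with $K$ acting by left translation. The coordinate $z_i:\overline G\to F_i$ is equivariant, so it gives a $K$-map $V_i\to A$ with $1\mapsto1$. Combined with multiplication in $A$, this map splits the inclusion $A\to A\otimes V_i$.

For a finite-dimensional $K$-module $M$, the functor $\operatorname{Ext}^1_K(M,-)$ commutes with directed colimits. Therefore
$$\operatorname{Ext}^1_K(M,A)\hookrightarrow\varinjlim\operatorname{Ext}^1_K(M,A\otimes V_i)=\operatorname{Ext}^1_K(M,A\otimes I)=0,$$
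where the $V_i$ are ordered by inclusion. So $A$ is injective, and $\overline G/K$ is affine by (F1).

This completes the proof of Theorem A. ∎

## 6. Free actions

Here $k$ is again any field of characteristic $\ne2$. The following is a relative trace argument in the spirit of Higman's criterion, with the product of all odd derivatives in the role of the trace.

**Proposition 6.1.** *Let $H$ be an affine supergroup with $n=\dim\mathfrak h_1<\infty$, acting freely on $\operatorname{Spec}A$. If $A$ is $\overline H$-injective, then it is $H$-injective.*

*Proof.* Let $T=\mathcal O(\overline H\backslash H)$, an $H$-algebra under right translation, with augmentation ideal $T^+$. By (F2), $T=\bigwedge(w_1,\dots,w_n)$.

Elements of $\mathfrak h_1$ act on $H$-algebras as odd derivations. Choose a basis $v_1,\dots,v_n$ of $\mathfrak h_1$ with $v_iw_j\equiv\delta_{ij}\pmod{T^+}$. Put $\omega=w_1\cdots w_n$. The line $k\omega$ is the socle of $T$, and it is $\overline H$-stable.

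*An injective module.* By descent, every $H$-equivariant $T$-module $M$ is canonically isomorphic to $\operatorname{Ind}_{\overline H}^H(M/T^+M)$; see [M05, Proposition 1.1] or [M10, (5.2)]. For $M=\operatorname{Hom}_k(T,A)$, restriction to the socle identifies $M/T^+M$ with $\operatorname{Hom}_k(k\omega,A)$. This has two consequences:

- $\operatorname{Hom}_k(T,A)$ is $H$-injective, because induction preserves injectives.
- Every even $\overline H$-map $k\omega\to A$ extends to an even $H$-map $T\to A$, by Frobenius reciprocity.

It suffices to find an even $H$-map $\phi:T\to A$ with $\phi(1)$ invertible. Indeed, the map $a\mapsto a\phi$, followed by evaluation at $1$, is then an $H$-automorphism of $A$. So $A$ is a retract of $\operatorname{Hom}_k(T,A)$.

*The top derivative.* Let $J=AA_1$. This is a nil ideal, and $vJ^m\subset J^{m-1}$ for $v\in\mathfrak h_1$. For $y_i\in\mathfrak h_1$, $c\in A$ and $a_j\in A_1$, the Leibniz rule gives
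$$y_1\cdots y_n(c\,a_1\cdots a_n)\equiv\pm\,c\det(y_ia_j)\pmod J,\tag{6.1}$$
with a sign depending only on $n$. We obtain an $\overline H$-equivariant pairing $\bigwedge^n\mathfrak h_1\otimes J^n\to\overline A$.

The same pairing for the algebra $T$ identifies $\bigwedge^n\mathfrak h_1$ with $(k\omega)^*$. Hence
$$\mu:\operatorname{Hom}_k(k\omega,J^n)\to\overline A,\qquad \mu(\psi)=v_1\cdots v_n\psi(\omega)\bmod J,$$
is an even map of $\overline H$-equivariant $A$-modules.

We claim that $\mu$ is surjective. Otherwise, by (6.1), there is a homomorphism $x:A\to k'$ to a field which kills every determinant $\det(v_ia_j)$. Then there are $c_i\in k'$, not all zero, with $\sum c_i\,x(v_ia)=0$ for all odd $a$. The same equation holds for even $a$, by parity. So, for an odd variable $\theta$, the nontrivial point $1+\theta\sum c_iv_i$ of $H(k'[\theta])$ fixes $x$. This contradicts freeness.

*Construction of $\phi$.* By (F3), $\ker\mu$ is $\overline H$-injective, so $\mu$ splits over $\overline H$. There is therefore an even $\overline H$-map $\psi:k\omega\to J^n$ with $\mu(\psi)=1$. Extend it to an even $H$-map $\phi:T\to A$.

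For $S\subset\{1,\dots,n\}$, write $v_S$ and $w_S$ for the ordered products. Then
$$v_S\omega\equiv\pm w_{S^c}\pmod{(T^+)^{n-|S|+1}}.$$
So the elements $v_S\omega$ form a basis of $T$, and $1=\sum_Sd_Sv_S\omega$ with $d_S\in k$ and $d_{\{1,\dots,n\}}=\pm1$. Since $v_S\psi(\omega)\in J$ whenever $|S|<n$,
$$\phi(1)=\sum_Sd_S\,v_S\psi(\omega)\equiv\pm1\pmod J.$$
Thus $\phi(1)$ is invertible. ∎

**Proof of Theorem C(b).** If $\overline G/\overline H$ is affine, then $\mathcal O(\overline G)$ is $\overline H$-injective. By (F2), so is $\mathcal O(G)$. Proposition 6.1 and (F1) show that $G/H$ is affine. The converse is Lemma 3.2. ∎

**Proof of Theorem C(a).** If $X/H$ is affine, then $X$ is affine by descent, and Lemma 3.2 applies.

Conversely, suppose that $\overline X/\overline H$ is affine. Then $\overline X$ is affine. The scheme $X_{(0)}$ defined by the even part of $\mathcal O_X$ is a thickening of $\overline X$, and every thickening of an affine scheme is affine [St, Tag 06AD]. Since $X$ is affine over $X_{(0)}$, we have $X=\operatorname{Spec}A$. We check the second condition of (F1).

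*Injectivity.* Write $A$ as the directed union of its finitely generated $\overline H$-stable subsuperalgebras $A_\alpha$. Then $\overline A=\varinjlim\overline{A_\alpha}$. By Lemma 4.1, $\overline{A_\alpha}$ is $\overline H$-injective for large $\alpha$.

We now use a filtration argument like that of [M10]. The ideal $J_\alpha\subset A_\alpha$ generated by the odd elements is nilpotent. Each $J_\alpha^m/J_\alpha^{m+1}$ is an equivariant $\overline{A_\alpha}$-module, hence is $\overline H$-injective by (F3). So $A_\alpha$ is $\overline H$-injective for large $\alpha$, and therefore so is $A$. By Proposition 6.1, $A$ is $H$-injective.

*Surjectivity.* Let $C$ be the image of $A\otimes A\to C'=A\otimes\mathcal O(H)$. By (F1) for $\overline X$, the map $C\to\overline{C'}$ is surjective. Since $H$ is algebraic, it follows that $C'$ is generated as a $C$-algebra by finitely many homogeneous nilpotent elements. So $Q=C'/C$ is a finitely generated $C$-module.

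Freeness says that $C\to C'$ is an epimorphism of superalgebras, that is, $C'\otimes_CC'=C'$. Hence $Q\otimes_CC'=0$, and so $Q\otimes_CQ=0$. If $Q$ were nonzero, it would have a quotient isomorphic, up to parity, to a residue field of $C$. The tensor square of that quotient is nonzero, a contradiction. So $Q=0$, and $X/H$ is affine.

*The non-affine case.* Stability of an open subset can be tested on field-valued points. So the $H$-stable open subsets $V\subset X$ correspond to the $\overline H$-stable open subsets $\overline V\subset\overline X$. By descent, these correspond to the open subfunctors of $X/H$ and of $\overline X/\overline H$ respectively, compatibly with coverings.

We have shown that $V/H$ is affine exactly when $\overline V/\overline H$ is. Hence one quotient sheaf has an affine open cover if and only if the other does. ∎
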